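\documentclass[pagesize]{scrartcl}
\usepackage{enumerate}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{defn}[proposition]{Definition}
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{An Exact Ladder Criterion for the Optimality of Threshold Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Christensen and Irle compute the threshold of a one-sided stopping problem from an auxiliary problem for the ladder variables. They need two hypotheses: the auxiliary problem is monotone, and the original problem is one-sided, for which they give a sufficient condition. We prove that the two hypotheses are equivalent once they are required for all discount factors. This holds for every increasing reward with finite value and every Markov chain on the line that is sure to exceed its current level. For arbitrary chains and nonnegative rewards we identify the one additional condition that is needed. Counterexamples show that neither this condition nor one-sidedness for a single discount factor can be read off from the ladder variables. Varying a strike instead of the discount factor, we recover the sufficient condition of Christensen and Irle, together with a converse and a version that can be checked by coupling. Applications include autoregressive processes with arbitrary innovations and any coefficient in $[-1,1]$, and isotropic random walks in $\R^d$. The method carries over to Hunt processes without any smoothness of the reward.
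\end{abstract}

\section{The Setup}\label{sec:setup}
Let $(Y_n)_{n\in\N_0}$ be a time-homogeneous Markov process for a filtration $(\A_n)$, with values in a Borel set $\X\subseteq\R$ and started at $y$ under $P_y$. Given a measurable reward $g:\X\to[0,\infty)$ and a discount factor $0<\rho\leq1$, we study
\begin{equation}\label{eq:OSP}
V_\rho(y)=\sup_\tau E_y\rho^\tau g(Y_\tau).
\end{equation}
Stopping times may be infinite, and every expression $\rho^\tau w(Y_\tau)$ is read as $0$ on $\{\tau=\infty\}$. Put
\[S_\rho=\{y:g(y)>0,\ V_\rho(y)=g(y)\},\qquad D_B=\inf\{n\geq0:Y_n\in B\}.\]
We call $I\subseteq\X$ a \emph{half-line} if $y\in I$ and $y<y'\in\X$ imply $y'\in I$. This includes $\emptyset$ and $\X$. The problem is \emph{one-sided} if $S_\rho$ is a half-line. ``Increasing'' is meant in the weak sense, and ``optimal'' means optimal for every starting point.

We use the following facts from \citet[Chapter 2]{S}. The value $V_\rho$ does not depend on the filtration and satisfies $V_\rho(y)=\max\{g(y),\rho E_yV_\rho(Y_1)\}$. In particular it is $\rho$-excessive, that is, nonnegative with $\rho E_yV_\rho(Y_1)\leq V_\rho(y)$. If
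\begin{equation}\tag{Opt}\label{eq:Opt}
E_y\sup_n\rho^ng(Y_n)<\infty\quad\text{and}\quad\rho^ng(Y_n)\to0\ \ P_y\text{-a.s.}\qquad\text{for all }y,
\end{equation}
then the entrance time into $\{V_\rho=g\}$ is optimal. So is $D_{S_\rho}$, since the omitted states have value $0$. Note that \eqref{eq:Opt} holds as soon as $V_s$ is finite for some $s>\rho$, because $E_y\rho^ng(Y_n)\leq(\rho/s)^nV_s(y)$.

One-sided solutions for random walks go back at least to \citet{DLT}; see \citet{NS} for power rewards. All increasing log-concave rewards lead to such solutions. This was shown by \citet{HLY} for skip-free walks, by \citet{CI} under \eqref{eq:Opt}, and by \citet{LY} in general. Beyond this class, the sufficient conditions of \citet{CST}, \citet{CI}, \citet{LZ} and \citet{CS} ask for the monotonicity of a representing function. Necessary conditions are known for diffusions \citep{AS,BB} and for rewards that are one-sided for a whole family of random walks or Brownian motions \citep{HLY}.

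Our aim is a condition on the ladder variables of one given Markov process that is both necessary and sufficient.

\section{Varying the Discount Factor}\label{sec:approach}
Following \citet{CI}, let
\[\tau_y=\inf\{n>0:Y_n>y\},\quad \phi_\rho(y)=E_y\rho^{\tau_y}g(Y_{\tau_y}),\quad A_\rho=\{y:g(y)>0,\ \phi_\rho(y)\leq g(y)\}.\]
Since $\phi_\rho\leq V_\rho$, we always have $S_\rho\subseteq A_\rho$. The stopping problem for the ladder variables is in the monotone case under the condition
\begin{equation}\tag{M}\label{eq:M}
A_\rho\text{ is a half-line.}
\end{equation}
Assuming \eqref{eq:Opt}, \citet{CI} prove $S_\rho=A_\rho$ in two situations. Their Theorem 4.4 requires \eqref{eq:M} and the knowledge that the problem is one-sided. Their Theorem 5.1 replaces this knowledge by the stronger condition
\begin{equation}\tag{M1}\label{eq:M1}
A_\rho\text{ is a half-line on which }\ y\mapsto\frac{g(y)-\phi_\rho(y)}{1-E_y\rho^{\tau_y}}\ \text{ is increasing.}
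\end{equation}

One would like \eqref{eq:M} alone to decide the matter. For a single $\rho$ it does not, and neither does any other condition on $g$ and the laws of $(\tau_y,Y_{\tau_y})$; see Appendix \ref{app:single}. Our main result is that it does once $\rho$ varies. If $g$ is increasing, all $\tau_y$ are finite and $V_\rho<\infty$ for $\rho<1$, then
\[\text{\eqref{eq:OSP} is one-sided for all }\rho<1\quad\Longleftrightarrow\quad\text{\eqref{eq:M} holds for all }\rho<1,\]
and in this case $S_\rho=A_\rho$. This is Theorem \ref{thm:rec}, and Theorem \ref{thm:main} is the version for arbitrary processes and rewards. The criterion can apply when \eqref{eq:M1} fails for every $\rho$; see Subsection \ref{subsec:runs}.

The proof does not verify that a candidate value function is excessive. It shows that the regret of the ladder rule can only grow with $\rho$, and that the regret vanishes at the upper end of the range. The same argument applies to the rewards $g-K$ at a fixed $\rho$. This gives Theorem \ref{thm:strike}, which contains \citet[Theorem 5.1]{CI}. Sections \ref{sec:RW} and \ref{sec:ex} treat random walks and examples, related ideas are discussed in Subsection \ref{subsec:other}, and Section \ref{sec:cont} deals with continuous time.

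\section{Comparing threshold times by ladder variables}\label{sec:ladder}
Fix $\rho$. Let $\sigma_0=0$ and $\sigma_{k+1}=\inf\{n>\sigma_k:Y_n>Y_{\sigma_k}\}$ be the ascending ladder epochs, and write
\[Lw(y)=E_y\rho^{\tau_y}w(Y_{\tau_y}),\qquad H_Bw(y)=E_y\rho^{D_B}w(Y_{D_B}).\]
The next lemma is the usual telescoping argument of the monotone case; compare \citet{CS}. Under \eqref{eq:Opt} it applies to $w=g$.

\begin{lemma}\label{lem:ladder}
Let $I$ be a half-line, and let $w:\X\to\R$ be measurable with $\sup_\tau E_y\rho^\tau|w(Y_\tau)|<\infty$ and $E_y\rho^{\sigma_k}|w(Y_{\sigma_k})|\to0$ for all $y$.
\begin{enumerate}[(i)]
\item If $Lw\geq w$ outside $I$, then $H_Iw\geq Lw$ outside $I$. In particular $H_Iw\geq w$ everywhere.
\item If $Lw\leq w$ on $I$, then $H_{I'}w\leq H_Iw$ for every half-line $I'\subseteq I$.
\end{enumerate}
\end{lemma}
\begin{proof}
A half-line is first entered at a ladder epoch, if at all. So $\{\sigma_k<D_I\}=\{\sigma_k<\infty,\,Y_{\sigma_k}\notin I\}$, and $\sigma_{k+1}\leq D_I$ on this event. The strong Markov property gives
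\[E_y\rho^{\sigma_n\wedge D_I}w(Y_{\sigma_n\wedge D_I})=w(y)+\sum_{k<n}E_y\rho^{\sigma_k}\big((Lw-w)1_{\X\setminus I}\big)(Y_{\sigma_k}).\]
The left side tends to $H_Iw(y)$, by dominated convergence on $\{D_I\leq\sigma_n\}$ and by the second hypothesis on the complement. For (i), keep only the term $k=0$ of the sum. For (ii), subtract the identities for $I$ and $I'$.
\end{proof}

If the problem is known to be one-sided, this already gives the threshold without \eqref{eq:M}.

\begin{proposition}\label{prop:largest}
If \eqref{eq:Opt} holds and $S_\rho$ is a half-line, then $S_\rho$ is the largest half-line contained in $A_\rho$.
\end{proposition}
\begin{proof}
Half-lines are totally ordered by inclusion, so consider one with $S_\rho\subseteq I\subseteq A_\rho$. On $I$ we have $V_\rho=H_{S_\rho}g\leq H_Ig=g$ by Lemma \ref{lem:ladder}(ii). Hence $I=S_\rho$.
\end{proof}

\begin{remark}
Here $A_\rho$ can be larger than $S_\rho$. Take the simple symmetric walk on $\Z$ with $\rho=4/5$, so that $E_y\rho^{\tau_y}=1/2$. Let $g(y)=0$ for $y\leq0$, $g(1)=g(2)=1$ and $g(y)=8$ for $y\geq3$. Then $V_\rho(y)=2^y\wedge8$ and $S_\rho=\{3,4,\dots\}$, but $A_\rho=\{1\}\cup S_\rho$.
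\end{remark}

\section{Scales of Stopping Problems}\label{sec:scales}
We embed \eqref{eq:OSP} into a family of problems in which waiting becomes more and more attractive.

\begin{defn}\label{def:scale}
A \emph{scale} is a family of discount factors and rewards $(\rho_\theta,g_\theta)$, $0\leq\theta<\bar\theta$, of one of two types.
\begin{itemize}
\item[(D)] $\rho_\theta=e^\theta\rho$ and $g_\theta=g$. Here $e^{\bar\theta}\rho\leq1$, and $V_{\rho_\theta}$ is finite for all $\theta<\bar\theta$.
\item[(K)] $\rho_\theta=\rho$, $g_\theta=g-\theta h$ and $\bar\theta=\infty$. Here \eqref{eq:Opt} holds, and $h$ is a finite $\rho$-excessive function with $h>Lh$ on $\{g>0\}$ and $E_y\rho^{\sigma_k}h(Y_{\sigma_k})\to0$ for all $y$.
\end{itemize}
\end{defn}
For $\rho<1$ the basic choice in (K) is $h=1$, which makes $\theta$ a strike. For either type we write $Z^\theta_\tau=\rho_\theta^\tau g_\theta(Y_\tau)$ and
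\[V^\theta(y)=\sup_\tau E_yZ^\theta_\tau,\qquad J^\theta_B(y)=E_yZ^\theta_{D_B},\qquad S^\theta=\{y:g(y)>0,\ V^\theta(y)=g_\theta(y)\}.\]
Three observations will be used repeatedly.
\begin{itemize}
\item Never stopping yields $0$, so $V^\theta$ is also the value for the reward $g_\theta^+$, which satisfies \eqref{eq:Opt} with $\rho_\theta$. Hence $D_{S^\theta}$ is optimal for $Z^\theta$. Lemma \ref{lem:ladder} applies to $\rho_\theta$ and $w=g_\theta$.
\item For each $\tau$, the gain $E_yZ^\theta_\tau-g_\theta(y)$ increases in $\theta$. Hence $S^\theta$ decreases in $\theta$.
\item The formulas make sense for $\theta<0$ too, and $\theta\mapsto E_yZ^\theta_\tau$ is convex on $(-\infty,\bar\theta)$. Its supremum over any nonempty set of stopping times is finite and convex there, hence continuous.
\end{itemize}

The following lemma is the key step. It concerns rules that never stop too late and that are at least as good as the rules designed for larger parameters. Their regret increases along the scale.

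\begin{lemma}\label{lem:regret}
Fix a scale, a starting point $y$, a stopping time $\zeta$ and $0\leq s<t<\bar\theta$. Let $\eta_\theta\leq\zeta$, $\theta\in[s,t]$, be stopping times, and put
\[v(\theta)=\sup_{\tau\leq\zeta}E_yZ^\theta_\tau,\qquad u(\theta)=E_yZ^\theta_{\eta_\theta}.\]
Assume for $s\leq\theta\leq\theta'\leq t$ that
\begin{equation}\label{eq:regret}
v(\theta)=\sup_{\eta_\theta\leq\tau\leq\zeta}E_yZ^\theta_\tau\qquad\text{and}\qquad E_yZ^\theta_{\eta_{\theta'}}\leq u(\theta).
\end{equation}
Then $v(s)-u(s)\leq v(t)-u(t)$.
\end{lemma}
\begin{proof}
Let $\delta=(t-s)/n$ with $n$ so large that $t+\delta<\bar\theta$. Fix $\theta\in\{s+\delta,s+2\delta,\dots,t\}$ and write $\eta=\eta_\theta$. Consider $\tau$ with $\eta\leq\tau\leq\zeta$. Replacing $\tau$ by $\eta$ on the event $\{E_y(Z^\theta_\tau|\A_\eta)<Z^\theta_\eta\}$ does not decrease $E_yZ^\theta_\tau$. So the supremum in \eqref{eq:regret} may be restricted to those $\tau$ with $E_y(Z^\theta_\tau|\A_\eta)\geq Z^\theta_\eta$. We claim that for these
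\begin{equation}\label{eq:key}
E_y\big(Z^{\theta+\delta}_\tau-Z^\theta_\tau\big)\geq E_y\big(Z^{\theta+\delta}_\eta-Z^\theta_\eta\big).
\end{equation}
For type (D) we have $Z^\theta\geq0$, and the left side is
\[E_y(e^{\delta\tau}-1)Z^\theta_\tau\geq E_y(e^{\delta\eta}-1)Z^\theta_\tau\geq E_y(e^{\delta\eta}-1)Z^\theta_\eta.\]
For type (K), \eqref{eq:key} reads $E_y\rho^\tau h(Y_\tau)\leq E_y\rho^\eta h(Y_\eta)$, which is optional sampling.

Add $E_yZ^\theta_\tau$ to both sides of \eqref{eq:key} and take the supremum over $\tau$. Using then convexity and the second part of \eqref{eq:regret}, we get
\[v(\theta+\delta)-v(\theta)\geq E_y\big(Z^{\theta+\delta}_\eta-Z^\theta_\eta\big)\geq E_y\big(Z^{\theta}_\eta-Z^{\theta-\delta}_\eta\big)\geq u(\theta)-u(\theta-\delta).\]
Summation over $\theta$ yields $v(t+\delta)-v(s+\delta)\geq u(t)-u(s)$. As $v$ is continuous, the assertion follows for $n\to\infty$.
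\end{proof}

This leads to a verification result in which the candidate rules are compared only with each other and with immediate stopping. The order of $\X$ plays no role, so it is valid on any state space.

\begin{proposition}\label{prop:verify}
For a given scale, let $B_\theta$, $0\leq\theta<\bar\theta$, be measurable sets that decrease in $\theta$, and let $B_{\bar\theta}$ be their intersection. Assume that
\begin{equation}\label{eq:B}
g_\theta\leq J^\theta_{B_\theta}\qquad\text{and}\qquad J^\theta_{B_{\theta'}}\leq J^\theta_{B_\theta}\qquad\text{for }0\leq\theta<\theta'\leq\bar\theta.
\end{equation}
Then $D_{B_0}$ is optimal for \eqref{eq:OSP} among all stopping times $\tau\leq D_{B_{\bar\theta}}$.
\end{proposition}
\begin{proof}
Fix $y$ and $0<t<\bar\theta$. We apply Lemma \ref{lem:regret} with $s=0$, $\zeta=D_{B_t}$ and $\eta_\theta=D_{B_\theta}$. For $\tau\leq\zeta$, the time $\tau'=\inf\{n\geq\tau:Y_n\in B_\theta\}$ lies between $\eta_\theta$ and $\zeta$, and
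\[E_yZ^\theta_{\tau'}=E_y\rho_\theta^\tau J^\theta_{B_\theta}(Y_\tau)\geq E_yZ^\theta_\tau.\]
This is the first part of \eqref{eq:regret}, and the second is contained in \eqref{eq:B}. Since $\eta_t=\zeta$, the first part also gives $v(t)=u(t)$. Hence $v(0)=u(0)$, so that
\begin{equation}\label{eq:local}
E_yZ^0_{\tau\wedge D_{B_t}}\leq J^0_{B_0}(y)\qquad\text{for all }\tau.
\end{equation}

Let $t_n\uparrow\bar\theta$. The times $D_n=D_{B_{t_n}}$ increase to $D=D_{B_{\bar\theta}}$, since a bounded increasing sequence of integers is eventually constant. Given $\tau\leq D$, put $\tau_n=\tau$ on $\{\tau\leq D_n\}$ and $\tau_n=D$ otherwise. On $B_0$ we have $J^0_{B_{\bar\theta}}\leq g$ by \eqref{eq:B}. The strong Markov property at $D_n$ and \eqref{eq:local} therefore give
\[E_yZ^0_{\tau_n}\leq E_yZ^0_{\tau\wedge D_n}\leq J^0_{B_0}(y).\]
On $\{\tau=D\}$ we have $\tau_n=\tau$ for all $n$, and on $\{\tau<D\}$ for all large $n$. As $Z^0\geq0$, Fatou's lemma completes the proof.
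\end{proof}

For the converse results we look at the parameter at which a state leaves the stopping set.

\begin{lemma}\label{lem:indiff}
Suppose that all sets $S^\theta$ of a scale are half-lines. Let $y\in S^0$ and $t=\sup\{\theta:y\in S^\theta\}<\bar\theta$. Then $y\in S^t$ and $E_yZ^t_{\tau_y}=g_t(y)$.
\end{lemma}
\begin{proof}
Continuity in $\theta$ gives $y\in S^t$, so $V^t=g_t$ on $\X\cap[y,\infty)$. For $\theta>t$ we have $S^\theta\subseteq(y,\infty)$. The optimal time $D_{S^\theta}$ is then at least $\tau_y$ under $P_y$, whence
\[V^\theta(y)=E_y\rho_\theta^{\tau_y}V^\theta(Y_{\tau_y}).\]
The integrand is integrable, and it is monotone and continuous in $\theta$. Let $\theta\downarrow t$.
\end{proof}

\section{A necessary and sufficient condition for optimality of threshold times}\label{sec:main}
We begin with the general form of the criterion. Nothing is assumed about $Y$ or $g$ except that the value is finite.

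\begin{thm}\label{thm:main}
Let $0<\bar\rho\leq1$, and let $V_\rho$ be finite for all $\rho<\bar\rho$. The following are equivalent.
\begin{enumerate}[(i)]
\item Problem \eqref{eq:OSP} is one-sided for every $\rho<\bar\rho$.
\item \eqref{eq:M} holds for every $\rho<\bar\rho$, and $V_{\bar\rho}=g$ on $A_{\bar\rho}$.
\end{enumerate}
In this case $S_\rho=A_\rho$ is a half-line for all $\rho\leq\bar\rho$, and $D_{A_\rho}$ is optimal for all $\rho<\bar\rho$.
\end{thm}
\begin{proof}
The sets $A_\rho$ and $S_\rho$ decrease in $\rho$, and by monotone convergence
\begin{equation}\label{eq:cap}
A_{\bar\rho}=\bigcap_{\rho<\bar\rho}A_\rho,\qquad S_{\bar\rho}=\bigcap_{\rho<\bar\rho}S_\rho.
\end{equation}

Assume (ii) and fix $\rho<\bar\rho$. Take the scale (D) with $e^{\bar\theta}\rho=\bar\rho$ and the half-lines $B_\theta=A_{\rho_\theta}$. We have $\phi_{\rho_\theta}\leq g$ on $B_\theta$ and $\phi_{\rho_\theta}\geq g$ outside, so Lemma \ref{lem:ladder} gives \eqref{eq:B}. By Proposition \ref{prop:verify}, $D_{A_\rho}$ is optimal among all $\tau\leq D_{A_{\bar\rho}}$. On $A_{\bar\rho}$ we have $V_\rho\leq V_{\bar\rho}=g$, and $\rho^nV_\rho(Y_n)$ is a nonnegative supermartingale. So $\tau\wedge D_{A_{\bar\rho}}$ is always at least as good as $\tau$. Hence $D_{A_\rho}$ is optimal, which gives $A_\rho=S_\rho$ and (i).

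Assume (i), and suppose that $y\in A_\rho\setminus S_\rho$ for some $\rho<\bar\rho$. For $s<\rho$ we have $V_s(y)\leq\max\{g(y),(s/\rho)V_\rho(y)\}$. Since $g(y)>0$, it follows that $y\in S_s$ for some small $s$. Apply Lemma \ref{lem:indiff} to the scale (D) running from $s$ to $\bar\rho$. It provides a discount factor $\gamma$ with $y\in S_\gamma$ and $\phi_\gamma(y)=g(y)$. Then $\gamma<\rho$, and
\[\phi_\rho(y)\geq\frac\rho\gamma\,\phi_\gamma(y)>g(y),\]
contradicting $y\in A_\rho$. So $A_\rho=S_\rho$ for all $\rho<\bar\rho$, and by \eqref{eq:cap} also for $\bar\rho$. This proves (ii).
\end{proof}

\begin{remark}
To prove the optimality of $D_{A_\rho}$ for one $\rho$, we used \eqref{eq:M} only for discount factors in $[\rho,\bar\rho)$. The condition at $\bar\rho$ is void if $A_{\bar\rho}=\emptyset$. In general it cannot be dropped, nor can it be expressed through the ladder variables; see Appendix \ref{app:end}.
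\end{remark}

The condition at $\bar\rho=1$ disappears under the assumption
\begin{equation}\tag{R}\label{eq:R}
g\text{ is increasing, and }P_y(\tau_y<\infty)=1\text{ whenever }g(y)<\sup g.
\end{equation}
Suppose also that $V_\rho$ is finite for $\rho<1$, and let $0<g(y)<\sup g$. Then $\phi_\rho(y)$ is a power series in $\rho$ with nonnegative coefficients and no constant term. It converges for $\rho<1$, and $\phi_1(y)\geq g(y)$. So there is a unique $\gamma(y)\in(0,1]$ with
\begin{equation}\label{eq:gamma}
g(y)=E_y\gamma(y)^{\tau_y}g(Y_{\tau_y}).
\end{equation}
Put $\gamma(y)=0$ if $g(y)=0$, and $\gamma(y)=1$ if $g(y)=\sup g>0$. Then $A_\rho=\{\gamma\geq\rho\}$.

\begin{thm}\label{thm:rec}
Assume \eqref{eq:R}, and let $V_\rho$ be finite for all $\rho<1$. The following are equivalent.
\begin{enumerate}[(i)]
\item Problem \eqref{eq:OSP} is one-sided for every $\rho<1$.
\item \eqref{eq:M} holds for every $\rho<1$.
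\item The function $\gamma$ is increasing.
\end{enumerate}
In this case $S_\rho=\{\gamma\geq\rho\}$, and $\inf\{n\geq0:\gamma(Y_n)\geq\rho\}$ is optimal for every $\rho<1$.
\end{thm}
\begin{proof}
Since $A_\rho=\{\gamma\geq\rho\}$, (ii) and (iii) are equivalent. By Theorem \ref{thm:main} it remains to show that (ii) implies $V_1=g$ on $A_1$.

Let $z\in A_1$. We claim that $g(Y_{\tau_z})=g(z)$ holds $P_z$-a.s.\ on $\{\tau_z<\infty\}$. This is clear if $g(z)=\sup g$. Otherwise $\tau_z$ is finite and $g(Y_{\tau_z})\geq g(z)$, while $E_zg(Y_{\tau_z})\leq g(z)$. Now $A_1$ is a half-line by \eqref{eq:cap}. So, starting from $y\in A_1$, all ladder points lie in $A_1$ and have reward $g(y)$. As $g$ is increasing, $g(Y_n)\leq g(y)$ for all $n$, and $V_1(y)=g(y)$.
\end{proof}

For bounded rewards this gives a complete list. Write $M_n=\max_{k\leq n}Y_k$.

\begin{corollary}\label{cor:repr}
Let $M_n\to\infty$ a.s.\ for every starting point, and let $g$ be increasing with $\sup g=1$. Then \eqref{eq:OSP} is one-sided for every $\rho<1$ if and only if
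\begin{equation}\label{eq:repr}
g(y)=E_y\prod_{n=0}^\infty\gamma(M_n),\qquad y\in\X,
\end{equation}
for some increasing function $\gamma:\X\to[0,1]$.
\end{corollary}
\begin{proof}
All $\tau_y$ are finite, so the function $\gamma$ of Theorem \ref{thm:rec} satisfies \eqref{eq:gamma} for every $y$. Iteration gives $g(y)=E_y\big(g(Y_{\sigma_k})\prod_{n<\sigma_k}\gamma(M_n)\big)$, and $g(Y_{\sigma_k})\to1$. This proves the necessity of \eqref{eq:repr}. Conversely, splitting the product in \eqref{eq:repr} at $\tau_y$ gives \eqref{eq:gamma}. Then $A_\rho=\{g>0\}\cap\{\gamma\geq\rho\}$ is a half-line.
\end{proof}

We now keep $\rho$ fixed and use a scale of type (K). On $\{g>0\}$ put
\[f=\frac{g-\phi_\rho}{h-Lh},\]
so that $f(y)\geq\theta$ means $Lg_\theta(y)\leq g_\theta(y)$.

\begin{thm}\label{thm:strike}
For a scale of type (K) the following are equivalent.
\begin{enumerate}[(i)]
\item $S^\theta$ is a half-line for every $\theta\geq0$.
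\item Whenever $\theta\geq0$, $y\in S^\theta$ and $y'>y$, we have $g(y')>0$ and $f(y')\geq\theta$.
\item There is a half-line $I\subseteq A_\rho$ such that $f$ is increasing on $I$ and $H_Ig>g$ on $\{g>0\}\setminus I$.
\end{enumerate}
In this case $I=S_\rho$, and $S^\theta=\{y\in I:f(y)\geq\theta\}$ for all $\theta\geq0$.
\end{thm}
\begin{proof}
Note first that $f\geq\theta$ on $S^\theta$, because $Lg_\theta\leq V^\theta$.

(iii)$\Rightarrow$(ii). From $V_\rho\geq H_Ig$ we get $S^\theta\subseteq S_\rho\subseteq I$. So $y'\in I$ and $f(y')\geq f(y)\geq\theta$.

(ii)$\Rightarrow$(i). Let $I_\theta$ be the smallest half-line containing $S^\theta$. These sets decrease in $\theta$, and on $I_\theta$ we have $g>0$ and $Lg_\theta\leq g_\theta$. Apply Lemma \ref{lem:regret} with $\zeta=\infty$ and $\eta_\theta=D_{I_\theta}$. The first part of \eqref{eq:regret} holds since $D_{S^\theta}\geq\eta_\theta$ is optimal. The second follows from Lemma \ref{lem:ladder}(ii), which for $I'=\emptyset$ also gives $u\geq0$. Hence for all $t>s$
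\[V^s(y)-J^s_{I_s}(y)\leq V^t(y)\leq E_y\sup_n\rho^n(g-th)^+(Y_n).\]
The supremum tends to $0$ a.s.\ as $t\to\infty$, because $\rho^ng(Y_n)\to0$ and $h>0$ on $\{g>0\}$. By \eqref{eq:Opt} so does its expectation. Thus $V^s=J^s_{I_s}$, which shows $I_s=S^s$.

(i)$\Rightarrow$(iii). Take $I=S_\rho$. Then $H_Ig=V_\rho>g$ on $\{g>0\}\setminus I$. For $y\in I$ let $t(y)=\sup\{\theta:y\in S^\theta\}$. This is at most $g(y)/h(y)$, since $V^\theta\geq0$. Lemma \ref{lem:indiff} gives $y\in S^{t(y)}$ and $f(y)=t(y)$. By (i), $t(y)$ increases in $y$. This proves (iii) and the formula for $S^\theta$.

Finally, any $I$ as in (iii) satisfies $S_\rho\subseteq I\subseteq A_\rho$, so it equals $S_\rho$ by Proposition \ref{prop:largest}.
\end{proof}

\begin{remark}
This contains \citet[Theorem 5.1]{CI}. For $\rho<1$ take $h=1$. For $\rho=1$ that theorem assumes $P_y(\tau_y=\infty)>0$, and we take $h(y)=P_y(\sup_{n\geq0}Y_n\text{ is attained})$. This function is excessive, since a supremum over $n\geq0$ is attained if the one over $n\geq1$ is. Also $E_yh(Y_{\sigma_k})\to0$, since an attained supremum allows only finitely many ladder epochs. In both cases $(h-Lh)(y)=1-E_y\rho^{\tau_y}$, and by Lemma \ref{lem:ladder}(i) condition \eqref{eq:M1} implies (iii) with $I=A_\rho$.

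The advantage of (ii) is that it does not compare the ladder variables at two levels. It compares one ladder step from $y'$ with \emph{any} stopping rule from $y$. We exploit this in Subsection \ref{subsec:coupling}.
\end{remark}

\section{The Case of Random Walks}\label{sec:RW}
Let $\X=\R$ and $Y_n=y+W_n$, where $W_n=X_1+\dots+X_n$ has i.i.d.\ steps with $P(X_1>0)>0$. With $\tau_+=\inf\{n:W_n>0\}$ we have $\phi_\rho(y)=E\rho^{\tau_+}g(y+W_{\tau_+})$. We can determine exactly for which walks the equivalence of Theorem \ref{thm:rec} holds. For these walks, \eqref{eq:M1} turns out to be necessary as well.

\begin{thm}\label{thm:RW}
\begin{enumerate}[(i)]
\item Let $P(\tau_+<\infty)=1$, and let $g$ be increasing with $V_\rho$ finite for $\rho<1$. If one of the properties ``one-sided'', \eqref{eq:M} and \eqref{eq:M1} holds for all $\rho<1$, then so do the other two.
\item Let $P(\tau_+<\infty)<1$. Then there is a bounded increasing $g$ such that \eqref{eq:M} holds for all $\rho\leq1$, but \eqref{eq:OSP} is not one-sided for $\rho<1$ close to $1$.
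\end{enumerate}
\end{thm}
\begin{proof}
(i) By Theorem \ref{thm:rec} we only have to derive \eqref{eq:M1} from the monotonicity of $\gamma$. For $y\in A_\rho$ we have $\gamma(y)\geq\rho$, and \eqref{eq:gamma} gives
\[g(y)-\phi_\rho(y)=E\big(\gamma(y)^{\tau_+}-\rho^{\tau_+}\big)g(y+W_{\tau_+}).\]
Both factors are nonnegative and increasing in $y$, and the denominator in \eqref{eq:M1} is constant.

(ii) Let $g=1+\varepsilon1_{(0,\infty)}$ with $\varepsilon>0$ and $(1+\varepsilon)P(\tau_+<\infty)\leq1$. Then $\phi_\rho\leq1\leq g$, so $A_\rho=\R$. For $\rho<1$ close to $1$ we have $V_\rho(0)\geq\rho(1+\varepsilon P(X_1>0))>g(0)$. Thus $S_\rho\neq\R$, and by Proposition \ref{prop:largest} it is not a half-line.
\end{proof}

\section{Examples}\label{sec:ex}
The first example makes the criterion explicit for a class of random walks. The second applies Theorem \ref{thm:strike}(ii). The third separates our criterion from \eqref{eq:M1}.

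\subsection{Random walks with exponential upward jumps}
In the setting of Section \ref{sec:RW} let $P(\tau_+<\infty)=1$ and $P(X_1>x)=pe^{-\mu x}$ for $x\geq0$, where $p,\mu>0$. By the lack of memory, $W_{\tau_+}$ is exponentially distributed and independent of $\tau_+$. Therefore
\[\phi_\rho=\tilde g\,E\rho^{\tau_+},\qquad\text{where }\ \tilde g(y)=\int_0^\infty g(y+x)\mu e^{-\mu x}\,dx.\]

\begin{proposition}
Let $g\not\equiv0$ be increasing with $V_\rho$ finite for $\rho<1$. Then \eqref{eq:OSP} is one-sided for every $\rho<1$ if and only if $\tilde g$ is log-concave.
\end{proposition}
\begin{proof}
We have $A_\rho=\{g/\tilde g\geq E\rho^{\tau_+}\}$ and $0\leq g/\tilde g\leq1$, and $E\rho^{\tau_+}$ runs through $(0,1)$. So \eqref{eq:M} holds for all $\rho<1$ if and only if $g/\tilde g$ is increasing. The one-sided derivatives of $\log\tilde g$ are $\mu(1-g(y\pm)/\tilde g(y))$, and $g(y-)\leq g(y)\leq g(y+)$. Hence this is equivalent to the concavity of $\log\tilde g$. Now use Theorem \ref{thm:rec}.
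\end{proof}

For instance, let $g(y)=y^++c1_{[k,\infty)}(y)$ with $c,k>0$. This linear reward with a bonus is not log-concave. On $(0,k)$ we find $\tilde g(y)/g(y)=1+(1/\mu+ce^{-\mu(k-y)})/y$. The derivative has the sign of $ce^{-\mu(k-y)}(\mu y-1)-1/\mu$, which increases in $y$. At $k$ the ratio jumps down, and afterwards it decreases. So the problem is one-sided for all $\rho<1$ exactly when $c\mu(\mu k-1)\leq1$.

\subsection{Autoregressive processes, Russian options and isotropic walks}\label{subsec:coupling}
We say that $Y$ has property (C) if the following holds for all $y<y'$ in $\X$. There are copies $Y$ and $Y'$ of the process, started at $y$ and $y'$ and Markov for a common filtration, such that
\begin{equation}\tag{C}\label{eq:C}
Y'_n-Y_n\leq y'-y\qquad\text{for all }n.
\end{equation}
The two paths may cross, so $V_\rho$ need not be monotone even if $g$ is.

\begin{thm}\label{thm:coupling}
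Assume \eqref{eq:C}, and let $g$ be the restriction to $\X$ of an increasing log-concave function on $\R$. Then $S_\rho=A_\rho$ is a half-line for every $\rho\leq1$. In particular, $D_{A_\rho}$ is optimal under \eqref{eq:Opt}.
\end{thm}
\begin{proof}
First let $g$ be bounded and $\rho<1$. We check Theorem \ref{thm:strike}(ii) for $h=1$. Let $y\in S^\theta$ and $y'=y+d$ with $d>0$. The function $w=(g-\theta)^+$ is increasing and log-concave, because $u\mapsto\log(e^u-\theta)$ is increasing and concave. Since $g_\theta(y)=V^\theta(y)\geq0$, it agrees with $g_\theta$ on $[y,\infty)$. So we have to show $Lw(y')\leq w(y')$.

Take the coupling \eqref{eq:C} and $\tau=\inf\{n:Y'_n>y'\}$. As $y\in S^\theta$,
\begin{equation}\label{eq:stop}
E\rho^\tau w(Y_\tau)\leq w(y).
\end{equation}
On $\{\tau<\infty\}$ the point $x=Y'_\tau-d$ satisfies $y<x\leq Y_\tau$. Log-concavity and monotonicity give
\[w(y)\,w(Y'_\tau)=w(y)\,w(x+d)\leq w(y+d)\,w(x)\leq w(y')\,w(Y_\tau).\]
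With \eqref{eq:stop} we get $w(y)Lw(y')\leq w(y')w(y)$, which settles the case $w(y)>0$. Now let $w(y)=0$, so that $\theta=g(y)>0$. If $\tau=\infty$ a.s., then $Lw(y')=0$. Otherwise \eqref{eq:stop} shows that $g(z)=g(y)$ for some $z>y$. An increasing log-concave function is then constant on $[y,\infty)$, so $w=0$. Thus the problem is one-sided for all $\rho<1$, and Theorem \ref{thm:main} gives the assertion for bounded $g$.

For general $g$ we truncate, as \citet{LY} do. The rewards $g\wedge N$ are increasing and log-concave, and their functions $V_\rho$ and $\phi_\rho$ increase to those of $g$. So $y\in S_\rho$ if and only if $y$ lies in the corresponding set for $g\wedge N$ for all large $N$. The same is true for $A_\rho$, and the assertion follows.
\end{proof}

Property \eqref{eq:C} holds for every recursion $Y_{n+1}=F(Y_n,X_{n+1})$ with i.i.d.\ $X_n$ and $F$ $1$-Lipschitz in its first argument: drive both copies by the same $X_n$.

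\emph{Autoregressive processes.} The theorem applies to $Y_{n+1}=\lambda Y_n+X_{n+1}$ for all $\lambda\in[-1,1]$ and all innovations. In \citet[Subsection 7.5]{CI}, \eqref{eq:M} is verified for $0<\lambda<1$ and exponential upward innovations. Our range of $\lambda$ is sharp. For $|\lambda|>1$, $X_n=0$ and $g=\exp$ we have $0\in S_\rho$, while $V_\rho(y)=\infty$ for $y>0$.

\emph{The Russian option.} In \citet[Subsection 7.4]{CI} this problem is reduced to $g=\exp$ and $Y_{n+1}=(Y_n-X_{n+1})^+$, under a new measure and with a new discount factor $r<1$. By Theorem \ref{thm:coupling} its threshold is
\[\inf\{y\geq0:E_yr^{\tau_y}\exp(Y_{\tau_y}-y)\leq1\}\]
for every step distribution. The formula was obtained there for skip-free walks, and under the conditions $X_n^-\leq B$ and $r<e^{-B}$.

\emph{Isotropic walks.} Let $W$ be a random walk in $\R^d$ with rotation invariant steps, and let the reward at $x$ be $g(|x|)$ with $g$ increasing and log-concave. Then $|x+W_n|$ is a Markov process for the filtration of $W$. For a unit vector $e$, the processes $|ye+W_n|$ and $|y'e+W_n|$ satisfy \eqref{eq:C} by the triangle inequality. So the stopping set is the complement of a centred ball, whose radius is $\inf A_\rho\in[0,\infty]$.

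\subsection{Success runs}\label{subsec:runs}
Let $\X=\N_0$. From an odd state the chain moves up by one. From an even state it moves up by one or falls to $0$, each with probability $1/2$. Write $c_y(s)=E_ys^{\tau_y}$ and $\gamma_j=j/(j+1)$. Define an increasing reward by $g(0)=0$, $g(1)=1$ and
\[g(y+1)=g(y)/c_y(\gamma_j)\qquad\text{for }y\in\{2j-1,2j\},\ j\geq1.\]
Then \eqref{eq:R} holds, and \eqref{eq:gamma} is solved by $\gamma(2j-1)=\gamma(2j)=\gamma_j$.

Under $P_y$, the event $Y_n=z>y$ forces the last $z-y$ steps to go up. Hence $P_y(Y_n=z)\leq2^{-\lfloor(z-y)/2\rfloor}$. Clearly $c_{2j-1}(s)=s$, and
\[0\leq c_{2j}(s)-\frac s2\leq\sum_ns^nP_0(Y_n=2j+1)\leq\frac{2^{-j}}{1-s}.\]
So $g(2j)/g(2j-1)\to1$ and $g(2j+1)/g(2j)\to2$, which gives $g(z)=2^{z/2}e^{o(z)}$. Since $Y_n\leq y+n$, we obtain $E_yg(Y_n)\leq e^{o(n)}$, and $V_\rho$ is finite for $\rho<1$. By Theorem \ref{thm:rec} the problem is one-sided for every $\rho<1$.

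On the other hand, the function $f$ in \eqref{eq:M1} satisfies
\[\frac{f(2j-1)}{g(2j)}=\frac{\gamma_j-\rho}{1-\rho}\to1,\qquad\frac{f(2j)}{g(2j)}=\frac{1-c_{2j}(\rho)/c_{2j}(\gamma_j)}{1-c_{2j}(\rho)}\to\frac{1-\rho}{1-\rho/2}<1.\]
Thus \eqref{eq:M1} fails for every $\rho<1$.

\subsection{Relation to other approaches}\label{subsec:other}
The function in \eqref{eq:M1} represents $g$ as an expected function of the running maximum at a geometric time; see \citet{CST} and \citet[Subsection 7.7]{CI}. That representation depends on $\rho$. Formula \eqref{eq:repr} is a multiplicative counterpart which serves all discount factors at once.

Solving a family of stopping problems through one index is an old idea. For $h=1$, the number $\sup\{\theta:y\in S^\theta\}$ is a Gittins index in the retirement form of \citet{W}, and a stopping signal in the sense of the representation theory of \citet{BE}. The equivalence of (i) and (iii) in Theorem \ref{thm:strike} should be seen as a ladder version of this theory, with a general $h$ corresponding to a Doob transform. \citet{BB} characterize monotone signals for diffusions, and \citet{NM} verifies threshold policies for restless bandits from conditions on an index. In the last two papers the parameter enters the reward linearly. What we add is condition (ii) of Theorem \ref{thm:strike} and the characterization in which the parameter is the discount factor. The index $\gamma(y)$ encodes the internal rate of return of one ladder step; compare \citet{AL} for deterministic projects.

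Lemma \ref{lem:regret} is an envelope argument in the spirit of \citet{W} and \citet{MS}. \citet{K} applies envelope theorems to diffusions for which threshold rules are optimal, whereas here the argument proves optimality. Proposition \ref{prop:verify} resembles the classical use of a field of extremals in the calculus of variations. Pathwise comparisons of two starting points, as in Subsection \ref{subsec:coupling}, appear in \citet{CIN} and \citet{CI}.

\section{Problems in continuous time}\label{sec:cont}
\citet[Section 8]{CI} point out that in continuous time it is hard to find a suitable representation of a non-smooth reward. Our argument needs none. Let $(Y_t)_{t\geq0}$ be a Hunt process with infinite lifetime. In particular, it is right-continuous, strong Markov and quasi-left-continuous, with a filtration satisfying the usual conditions. Let $g\geq0$ be a Borel function. We keep the notation $V_\rho$, $D_B$ and $H_B$, with $\rho^t=e^{-rt}$. Scales of type (D) are defined as before. For type (K) we take $h=1$ and only require that $V_\rho$ is finite.

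The proof of Lemma \ref{lem:regret} does not use that time is discrete. Besides the strong Markov property, the proof of Proposition \ref{prop:verify} uses that $Y_{D_B}\in B$ on $\{D_B<\infty\}$ and that $D_n\uparrow D$. For closed sets the first fact follows from right-continuity. For the second, let $D'=\lim D_n\leq D$. On $\{D'<\infty\}$ quasi-left-continuity gives $Y_{D_n}\to Y_{D'}$ a.s., so $Y_{D'}$ lies in every $B_\theta$ and $D'=D$. Hence \emph{Proposition \ref{prop:verify} holds for Hunt processes and closed sets $B_\theta$}.

Now let $\X\subseteq\R$, and let $\I$ be the family of relatively closed half-lines. We call $I\in\I$ \emph{uniformly best} for a reward $w$ if $H_{I'}w\leq H_Iw$ on $\X$ for all $I'\in\I$. In words, the best threshold can be chosen independently of the starting point. Taking $I'=\X$ and $I'=\emptyset$ shows that then $H_Iw\geq w^+$.

\begin{thm}
Let $V_\rho$ be finite. Suppose that for each $\theta\geq0$ some $I_\theta\in\I$ is uniformly best for $g-\theta$, and that $I_\theta$ decreases in $\theta$. Then $D_{I_0}$ is optimal among all stopping times.
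\end{thm}
\begin{proof}
The sets $I_\theta$ satisfy \eqref{eq:B}. Their intersection is empty, since $g\geq\theta$ on $I_\theta$.
\end{proof}

\begin{thm}\label{thm:cont}
Let $g\not\equiv0$ be increasing with $V_\rho$ finite for $\rho<1$. Assume $P_y(D_I<\infty)=1$ for all $y$ and all nonempty $I\in\I$. For any family $(I_\rho)_{0<\rho<1}$ in $\I$ the following are equivalent.
\begin{enumerate}[(i)]
\item For every $\rho<1$, $D_{I_\rho}$ is optimal among all stopping times.
\item For every $\rho<1$, $I_\rho$ is uniformly best for $g$.
\item For every $\rho<1$, the reward is unimodal in the threshold: $H_{I'}g\leq H_Ig$ for all $I,I'\in\I$ with $I'\subseteq I\subseteq I_\rho$ or $I'\supseteq I\supseteq I_\rho$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly each of (i) and (iii) implies (ii). Assume (ii).

We first show that $I_s\subseteq I_\rho$ for $\rho<s$. Suppose $y\in I_s\setminus I_\rho$. Then $D=D_{I_\rho}$ is positive $P_y$-a.s. Moreover $E_y\rho^Dg(Y_D)>0$, by comparison with a half-line on which $g$ is positive. This leads to the contradiction
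\[g(y)\leq E_y\rho^Dg(Y_D)<E_ys^Dg(Y_D)\leq g(y).\]
So Proposition \ref{prop:verify} applies to the scale (D) from $\rho$ to $1$, with $B_{\bar\theta}=\bigcap_{s<1}I_s$. For $y$ in this set and $a\in\X$ we have $g(y)\geq g(a)E_ys^{D_{[a,\infty)}}\to g(a)$ as $s\uparrow1$. Hence $g$ is maximal on $B_{\bar\theta}$, and nothing is gained by waiting beyond $D_{B_{\bar\theta}}$. This proves (i).

It remains to prove (iii). If $I'\subseteq I\subseteq I_\rho$, then $H_{I'}g\leq g$ on $I$, so $H_{I'}g=H_IH_{I'}g\leq H_Ig$. If $I'\supseteq I\supseteq I_\rho$, then $H_Ig=H_{I'}H_Ig$, and it suffices to show $H_Ig(y)\geq g(y)$ for $y\notin I$. Let $\gamma=\inf\{s:I_s\subseteq I\}\leq\rho$. For $\gamma<s<1$, (i) gives
\[g(y)\leq V_s(y)=E_ys^{D_I}V_s(Y_{D_I}).\]
We let $s\downarrow\gamma$ and use dominated convergence. If $\gamma=0$, we get $g(y)=0$. If $\gamma>0$, then $I\subseteq I_s$ for $s<\gamma$, so $V_\gamma=g$ on $I$ by continuity in $s$. Hence $g(y)\leq E_y\gamma^{D_I}g(Y_{D_I})\leq H_Ig(y)$.
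\end{proof}

For a diffusion and one discount rate, \citet{AS} characterize the uniformly best thresholds. For smooth rewards they show that optimality among all stopping times requires in addition a generator inequality above the threshold. In the setting of Theorem \ref{thm:cont}, no such additional check is needed once a uniformly best threshold exists for every rate.

\appendix
\section{Appendix}
Each example below consists of two chains, indexed by $i\in\{0,1\}$. They have the same increasing reward, and the law of $(\tau_y,Y_{\tau_y})$ under $P_y$ is the same for both, for every $y$.

\subsection{No ladder criterion for a single discount factor}\label{app:single}
Let $\X=\{0,1,2,3,4\}$ with rewards $0,5,5,8,16$. The states $0$ and $1$ lead to $3$, and the states $3$ and $4$ lead to $4$. From $2$ the chain moves to $4$ or to $i$, each with probability $1/2$. Condition \eqref{eq:R} holds.

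For $\rho=1/2$ we have $A_\rho=\{1,2,3,4\}$, so \eqref{eq:M} holds. The values at $0,1,3,4$ are $4,5,8,16$, and continuing at $2$ yields $(16+V_\rho(i))/4$. Hence $S_\rho=\{1,2,3,4\}$ for $i=0$, but $S_\rho=\{1,3,4\}$ for $i=1$. So the ladder variables do not determine whether a single problem is one-sided, although by Theorem \ref{thm:rec} they determine whether the problems for all $\rho<1$ are.

\subsection{On the condition at the largest discount factor}\label{app:end}
Let $\X=\{0,1,2,3\}$ with rewards $0,2,3,5$. The states $0$, $1$ and $3$ lead to $0$. From $2$ the chain moves to $3$ or to $i$, each with probability $1/2$. Then $A_\rho=\{1,2,3\}$ for all $\rho\leq1$, and continuing at $2$ yields $\rho(5+2i)/2$. For $i=0$ the problem is one-sided for every $\rho$. For $i=1$ and $\rho>6/7$ we have $S_\rho=\{1,3\}$. So the requirement $V_{\bar\rho}=g$ on $A_{\bar\rho}$ in Theorem \ref{thm:main} cannot be replaced by any condition on $g$ and the ladder variables.

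\end{document}
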